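\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title[Failure of blow-up suppression by buoyancy]{Failure of blow-up suppression by buoyancy in the 3-D Keller--Segel system with fractional or classical diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Keller--Segel equation with diffusion $(-\Delta)^{\alpha/2}$, $1<\alpha\le2$, in a fluid driven by the weight of the cells through Darcy's law. In two dimensions with $\alpha=2$, this coupling is known to prevent blow-up at any strength. We prove that in higher dimensions it can fail at every strength. Above a smooth curved floor, solutions of arbitrarily small mass blow up for every $\alpha<2$ in $\R^3$, and also for $\alpha=2$ in $\R^d$, $d\ge4$. For $\alpha=2$ in $\R^3$, they blow up above floors of class $C^{1,\gamma}$, for any $\gamma<1$. The bound on the lifespan is uniform as gravity tends to infinity. For classical diffusion above a smooth floor in $\R^3$, we find the critical mass $8\pi/\sqrt K$, where $K$ is the Gauss curvature at the lowest point. Below it strong gravity gives global solutions with uniform bounds, and above it such bounds fail.
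\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Keller--Segel model in a buoyancy-driven porous medium flow,
\begin{equation}\label{sys}
\begin{cases}
\partial_tn+(Av+U)\cdot\nabla n+(-\Delta)^{\alpha/2}n+\nabla\cdot(n\nabla c)=0,\qquad -\Delta c=n,\\
v+\nabla P=-ne_z,\qquad \nabla\cdot v=0,\qquad n|_{t=0}=n_0,
\end{cases}
\end{equation}
in the region above a floor,
$$
\Omega=\{x=(y,z)\in\R^{d-1}\times\R:\ z>b(y)\},\qquad d\ge3 .
$$
The function $b\ge0$ is convex and Lipschitz, with $b(0)=0$ and $b\to\infty$ at infinity. The operator $\Delta$ is the Neumann Laplacian, $\alpha\in(1,2]$, and $v$ is tangent to $\partial\Omega$. The constant $A>0$ is the strength of gravity. The field $U(x,t)$ is any prescribed bounded, divergence-free, \emph{horizontal} flow tangent to $\partial\Omega$. The main case is $U=0$; another is a circular shear flow in a round bowl. We always assume
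\begin{equation}\label{data}
0\le n_0\in L^1\cap L^\infty(\Omega),\qquad M=\int n_0>0,\qquad z_0=\frac1M\int z\,n_0<\infty ,
\end{equation}
and we write $T_*$ for the lifespan of the solution.

Without a flow, concentrated solutions of the Keller--Segel equation blow up \cite{Na,BK}. A prescribed flow of large amplitude can prevent this. Kiselev--Xu \cite{KX} proved it for mixing flows, and Bedrossian--He \cite{BH} for periodic shear flows, with a mass restriction in 3-D. Deng--Shi--Wang--Wang \cite{DSWW} showed that in $\R^3$, for every $\alpha\in(1,2]$ and every mass, a large Couette flow gives global solutions.

It is natural to ask whether the flow generated by the cells themselves can do the same. In two dimensions with $\alpha=2$ it can. Hu--Kiselev--Yao \cite{HKY} proved that in a periodic channel all smooth solutions of the Keller--Segel--Darcy system are global, for every $A\ne0$. Kiselev--Sarsam \cite{KS} extended this to a large class of curved planar domains. For viscous fluids, strong buoyancy suppresses blow-up in a 2-D channel \cite{Hu}, and in 2-D and 3-D when the wall absorbs the cells \cite{HK}. In the other direction, Li--Zhou \cite{LZ} constructed blow-up for the 3-D Keller--Segel--Navier--Stokes system. There the fluid is a lower order term at the singularity. The Darcy velocity, in contrast, has the size of $n$ and dominates $\nabla c$ at small scales.

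Our main result shows that in dimension $d\ge3$ no strength of gravity excludes blow-up.

\begin{theorem}\label{T1}
Let $d\ge3$, $\alpha\in(1,2]$ and $\beta\in[1,2]$. Assume that for some $b_0>0$
\begin{equation}\label{floor}
b(y)\ge b_0\min\{|y|^\beta,|y|\},\qquad\text{and that}\qquad \alpha<d_*:=1+\frac{d-1}\beta .
\end{equation}
For every $A_0>0$ there are $\eps_0,C>0$, depending only on $d,\alpha,\beta,b,A_0$, with the following property. If
$$
z_0\le\eps_0\min\{1,M^{1/(d_*-\alpha)}\},
$$
then for every $A\ge A_0$ and every $U$,
$$
T_*\le C\,z_0^{d_*}/M,\qquad \lim_{t\to T_*}\|n(t)\|_{L^\infty}=\infty .
$$
\end{theorem}

No symmetry is assumed, and the mass may be arbitrarily small. The only triple excluded by \eqref{floor} is $(d,\alpha,\beta)=(3,2,2)$. Thus blow-up occurs in each of the following cases.
\begin{itemize}
\item $d=3$ and $1<\alpha<2$, which is the whole fractional range of \cite{DSWW}, above any smooth floor with $D^2b(0)>0$. An example is $b=\sqrt{1+|y|^2}-1$.
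\item $d\ge4$ and $1<\alpha\le2$, above the same floors.
\item $d=3$ and $\alpha=2$, above a floor equal to $|y|^{1+\gamma}$ near $0$, for any $\gamma\in[0,1)$.
\end{itemize}
One always has $T_*\ge1/\|n_0\|_{L^\infty}$. So for data of height comparable to $M/z_0^{d_*}$, the flow delays the singularity by at most a constant factor.

The excluded triple is a true exception. Let $S(z)=|\{b<z\}|$ be the area of the section at height $z$.

\begin{theorem}\label{T2}
Let $d=3$ and $\alpha=2$, and assume that $M_*=\lim_{z\to0}4S(z)/z\in(0,\infty]$ exists.

(1) If $M<M_*$, there are $A_0$ and $C$, depending only on $b$ and $n_0$, such that for $A\ge A_0$ the solution is global and
$$
\|n(t)\|_{L^\infty}\le C,\qquad \|n(t)\|_{L^2}\le C(1+t)^{-3/4}.
$$

(2) If $M>M_*$, there are $z_1,T_1>0$, depending only on $b$ and $M$, such that for $z_0<z_1$,
$$
\lim_{A\to\infty}\ \sup_{t<\min\{T_*,T_1\}}\|n(t)\|_{L^\infty}=\infty .
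$$
\end{theorem}

For a smooth floor with Gauss curvature $K>0$ at the origin, $M_*=8\pi/\sqrt K$. If $b=|y|^\beta$ near $0$ with $\beta>2$, then $M_*=\infty$. For classical diffusion in 3-D we therefore have a trichotomy. Strong buoyancy fails at every mass if $\beta<2$, has a critical mass if $\beta=2$, and succeeds at every mass if $\beta>2$.

We do not decide whether blow-up can occur at a fixed $A$ when $(d,\alpha,\beta)=(3,2,2)$. We also do not treat containers with a ceiling, where the cells have a second place to gather.

Gravity tends to make $n$ a function of $z$. When $b\approx|y|^\beta$, such a function behaves near the lowest point like a radial function in dimension $d_*$. In the plane this gives the dimension $3/2$ behind the stratification inequality of \cite{KS}. At a fixed $A$, however, the solution need not be close to a stratified one. It may form very thin films along the floor, and diffusion lifts these at a rate that the mass does not control.

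We handle this with the functional $\int\big(\phi(z)n-F(n)\big)$, where $\phi'$ and $F$ are concave. Three facts are used. First, the Darcy flow decreases $\int\phi n$ for such weights. For $\phi=z$ this is the potential energy identity of \cite{KY,HKY}. Second, up to an error controlled by the flow, $\nabla c$ may be replaced by a field of Bogovskii type \cite{Bo}, whose contribution has a sign. Third, a thin film on a sloping floor must drive a strong flow (Lemma \ref{film}). Moment arguments for blow-up are classical \cite{Na,BK}, and a concave power of the density was used as a Lyapunov functional in \cite{BCC}. The proof of Theorem \ref{T2} adapts the rearrangement method of D\'iaz--Nagai \cite{DN}.

Section \ref{s2} contains the local theory and two basic inequalities. Section \ref{s3} estimates the terms in the derivative of the functional. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{s4} and \ref{s5}.

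\section{Preliminaries}\label{s2}

We write $Z=(Z^y,Z^z)$ for vectors and $h=z-b(y)$ for the height above the floor. A field $Z$ is \emph{solenoidal} if $\int Z\cdot\nabla\psi=0$ for all Lipschitz $\psi$ on $\overline\Omega$ with bounded support. If $Z\in L^2$, this extends by density to all $\psi$ with $\nabla\psi\in L^2$. We have $v=-\mathbb P(ne_z)$, where $\mathbb P$ is the orthogonal projection onto solenoidal fields.

We use three known results.

(a) The Neumann heat kernel $p_t$ of $\Omega$ has upper and lower bounds of the form $C_1t^{-d/2}e^{-C_2|x-x'|^2/t}$. This is Aronson's theorem \cite{Ar}, after flattening and reflecting the boundary.

(b) On bounded convex domains, $2t|\nabla e^{t\Delta}f|^2\le e^{t\Delta}f^2$ \cite{WY}. This passes to $\Omega$ by exhaustion. With (a), it gives $|\nabla_xp_t|\le Ct^{-(d+1)/2}e^{-|x-x'|^2/(Ct)}$.

(c) On bounded convex domains, $\mathbb P$ is bounded in $L^p$, $1<p<\infty$, with a norm depending only on $d$, $p$ and the Lipschitz character \cite{GS}. The sets $R^{-1}(\Omega\cap\{z<R\})$, $R\ge1$, have uniform Lipschitz character, so the bound holds on $\Omega$.

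By (b), $|\nabla c|\le C|x|^{1-d}*|n|$. Hence $\nabla c\in L^2\cap L^\infty$ when $n\in L^1\cap L^\infty$. Let $\cE$ be the bilinear form of $(-\Delta)^{\alpha/2}$. For $\alpha<2$, subordination and (a) give
$$
\cE(f,g)=\iint \mathcal J(x,x')\big(f(x)-f(x')\big)\big(g(x)-g(x')\big),\qquad \mathcal J\approx|x-x'|^{-d-\alpha}.
$$

\begin{lemma}\label{local}
Under \eqref{data}, system \eqref{sys} has a unique maximal mild solution
$n\in C([0,T_*);L^1)\cap L^\infty_{loc}([0,T_*);L^\infty)$.
It is non-negative, has mass $M$, and has $\int zn$ locally bounded in time. For convex $\Phi\in C^2$ with $\Phi(0)=0$, and $0\le s<t<T_*$,
\begin{equation}\label{cas}
\int\Phi(n(t))+\int_s^t\cE\big(n,\Phi'(n)\big)\le\int\Phi(n(s))+\int_s^t\!\!\int n\big(n\Phi'(n)-\Phi(n)\big).
\end{equation}
Moreover $\|n(t)\|_{L^\infty}^{-1}\ge\|n(s)\|_{L^\infty}^{-1}-(t-s)$, and $\|n(s)\|_{L^\infty}\ge1/(T_*-s)$.
\end{lemma}

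\begin{proof}
Put $W=Av+U+\nabla c$ and $\mathcal S_t=e^{-t(-\Delta)^{\alpha/2}}$. By (b) and subordination,
$$
\|\mathcal S_t\nabla\cdot f\|_{L^q}\le Ct^{-\frac1\alpha-\frac d\alpha(\frac1p-\frac1q)}\|f\|_{L^p},\qquad 1\le p\le q\le\infty .
$$
Fix a finite $p>d/(\alpha-1)$. By (c), the map $n\mapsto nW$ is locally Lipschitz from $L^1\cap L^\infty$ to $L^1\cap L^p$. The contraction principle solves
$$
n(t)=\mathcal S_tn_0-\int_0^t\mathcal S_{t-s}\nabla\cdot(nW)\,ds
$$
for as long as $\|n\|_{L^1\cap L^\infty}$ stays bounded, and $\int n$ is conserved.

To prove \eqref{cas}, freeze $W$, add $\eps\Delta$ to the diffusion, and solve the resulting linear equation from time $s$. By the same estimates, its solutions $n_\eps$ are uniformly bounded and converge to $n$ in $C_t(L^1\cap L^2)$. They lie in $L^2_tH^1$ because $n_\eps W\in L^2$. We may therefore test with $\Phi'(n_\eps)$. The drift contributes
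$$
\int W\cdot\nabla\big(n_\eps\Phi'(n_\eps)-\Phi(n_\eps)\big)=\int n\big(n_\eps\Phi'(n_\eps)-\Phi(n_\eps)\big),
$$
and \eqref{cas} follows by lower semicontinuity.

The choice $\Phi(r)=r_-^3$ gives $n\ge0$. The choice $\Phi(r)=|r|^q$ with $q\to\infty$ gives $\|n(t)\|_{L^\infty}\le\|n(s)\|_{L^\infty}\exp\int_s^t\|n\|_{L^\infty}$, which implies the last two claims. Finally, test the integral equation with $\psi=\min\{z,R\}$. Since $|\nabla\mathcal S_t\psi|\le C$ and $\mathcal S_t\psi\le z+Ct^{1/\alpha}$, the first moment is locally bounded.
\end{proof}

\begin{lemma}\label{moment}
Let $a\ge0$ be continuous, bounded and concave on $[0,\infty)$, and let $\phi(z)=\int_0^za$. If $\alpha<2$, assume that $a=\min\{z,\ell\}^\sigma$ with $0<\sigma<\alpha-1$. Then
\begin{equation}\label{mom}
\int\phi\,n(t)\le\int\phi\,n_0+\int_0^t\Big(\int an\,(Av^z+\partial_zc)+\cT\Big),
\end{equation}
where, with $C$ independent of $\ell$,
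$$
\cT=\int a'n+\int a(b(y))\,n(y,b(y))\,dy\quad(\alpha=2),\qquad \cT=C\int a\,h^{1-\alpha}n\quad(\alpha<2).
$$
\end{lemma}

\begin{proof}
Let $\psi(0)=0$ and $\psi'=a(z)\chi(z/R)$, where $\chi$ is a decreasing cutoff. Up to a constant, $\psi$ has bounded support, so
$$
\frac d{dt}\int\psi n=\int\psi'n(Av^z+\partial_zc)-\cE(n,\psi).
$$
Let $\mathfrak m$ be the sum of the measure $a'\,dx$ in $\Omega$ and the measure $a(b)\,dy$ on $\partial\Omega$. Integration by parts in $z$ gives $-\int\nabla f\cdot\nabla\psi\le\int f\,d\mathfrak m$ for $f\ge0$. For $\alpha=2$ we conclude by letting $R\to\infty$.

For $\alpha<2$, the spectral theorem and (a) give
$$
-\cE(n,\psi)=-C_\alpha\int_0^\infty r^{-\alpha/2}\int\nabla e^{r\Delta}n\cdot\nabla\psi\,dx\,dr\le C\int n(x)\int_0^\infty r^{1-\alpha-d}\,\mathfrak m(B(x,r))\,dr\,dx .
$$
For $r<h/C$ the ball misses the floor, and $\mathfrak m(B(x,r))\le Cr^da(z)/h$. For all $r$,
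$$
\mathfrak m(B(x,r))\le Cr^{d-1}a(z+r)\le Cr^{d-1}a(z)(1+r/h)^\sigma .
$$
Since $\sigma<\alpha-1$, the inner integral is at most $Ca(z)h^{1-\alpha}$.
\end{proof}

The flow $U$ appears in neither \eqref{cas} nor \eqref{mom}, and it plays no further role.

\section{The estimates of the weighted potential energy}\label{s3}

In this section we assume \eqref{floor}. It implies
\begin{equation}\label{area}
S(z)\le C(z^{d_*-1}+z^{d-1}),\qquad 2\le\tfrac{d+1}2\le d_*\le d .
\end{equation}
Since $d_*>\alpha$, we can fix $\sigma$ and $\theta$ with
\begin{equation}\label{par}
\max\{0,2\alpha-1-d_*\}<\sigma<\alpha-1,\qquad \alpha\theta=\alpha-1-\sigma .
\end{equation}
Then $0<\sigma<1$ and $0<\theta<1/2$. For $\ell\in(0,1]$, put
$$
\lambda(z)=\min\{z,\ell\},\qquad a=\lambda^\sigma,\qquad \phi=\int_0^za,\qquad \|Z\|_a^2=\int a|Z|^2,\qquad \cD=\|v\|_a^2 ,
$$
and
$$
F(s)=\int_0^\infty\frac{\min\{s,r\}}r\,(\ell^{-\alpha}+r)^{\theta-1}dr,\qquad f(s)=\int_0^s\sqrt{-F''(r)}\,dr .
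$$
Thus $-F''(s)=s^{-1}(\ell^{-\alpha}+s)^{\theta-1}$ and $0\le F-sF'\le F\le Cs^\theta$. Define
$$
\cI=\int|\nabla f(n)|^2\quad(\alpha=2),\qquad \cI=\iint\frac{|f(n(x))-f(n(x'))|^2}{|x-x'|^{d+\alpha}}\quad(\alpha<2).
$$
Time is fixed until Section \ref{concl}. No constant depends on $\ell$ or $n$.

\subsection{The buoyancy term}

Let $\cH g(y,z)=\int_z^\infty a'(s)g(y,s)\,ds$. Since $\sigma<1$, Hardy's inequality on vertical lines gives
\begin{equation}\label{hardy}
\int a^{-1}|\cH g|^2\le C\|g\|_a^2 .
\end{equation}

\begin{lemma}\label{darcy}
For every solenoidal $Z\in L^2$,
\begin{equation}\label{id}
\int anZ^z=-\int a\,Z\cdot v-\int Z^y\cdot\cH v^y .
\end{equation}
Moreover,
\begin{equation}\label{mono}
\int anv^z\le-\int a|v|^2 .
\end{equation}
If $Y\in L^2$ and $\nabla c-Y$ is solenoidal, then
\begin{equation}\label{replace}
\Big|\int an\,(\partial_zc-Y^z)\Big|\le C\cD^{1/2}\|Y\|_a .
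\end{equation}
The identity \eqref{id} also holds for any Lipschitz weight $a$ that is constant for large $z$, and so does \eqref{mono} if this weight is concave.
\end{lemma}

\begin{proof}
If $\nabla\varphi\in L^2$, the function $a\varphi+\cH\varphi$ has gradient $a\nabla\varphi+(\cH\nabla_y\varphi,0)\in L^2$. Hence
\begin{equation}\label{test}
\int aZ\cdot\nabla\varphi+\int Z^y\cdot\cH\nabla_y\varphi=0 .
\end{equation}
Taking $\nabla\varphi=\nabla P=-v-ne_z$ gives \eqref{id}.

For concave $a$, the measure $-a''$ is non-negative. On each vertical line,
$$
\int g\cdot\cH g\,dz=\frac12\iint a'(\max\{z,s\})\,g(z)\cdot g(s)\,dz\,ds=\frac12\int\Big|\int_{b(y)<z<\zeta}g\,dz\Big|^2(-a'')(d\zeta)\ge0 .
$$
So \eqref{id} with $Z=v$ gives \eqref{mono}.

Now take $Z=\nabla c-Y$ and $\varphi=c$ in \eqref{test}. The same positivity and \eqref{hardy} give
$$
\|Z\|_a^2\le-\int aZ\cdot Y-\int Z^y\cdot\cH Y^y\le C\|Z\|_a\|Y\|_a .
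$$
Then \eqref{replace} follows from \eqref{id} and \eqref{hardy}.
\end{proof}

\subsection{The chemotactic term}

Let $\omega\in\R^{d-1}$ range over the ball $|\omega|<\min\{1,1/(2\operatorname{Lip}b)\}$, and let $\fint$ denote the average in $\omega$. Put $\Sigma_\omega(y,z)=(y+z\omega,z)$ and $n_\omega=n\circ\Sigma_\omega$, with $n$ extended by zero. Then $\Sigma_\omega^{-1}\Omega=\{z>b_\omega(y)\}$, where $b_\omega$ is convex and
\begin{equation}\label{shear}
\tfrac23b\le b_\omega\le2b,\qquad \operatorname{Lip}b_\omega\le2\operatorname{Lip}b,\qquad h\circ\Sigma_\omega\approx z-b_\omega(y).
\end{equation}
These follow from $b_\omega(y)=b(y+b_\omega(y)\omega)$. Define
$$
G_\omega=\int dy\iint_{s<z}a(z)\,n_\omega(y,z)\,n_\omega(y,s)\,ds\,dz,\qquad G=\fint G_\omega .
$$

\begin{lemma}\label{chem}
We have
$$
\int an\,\partial_zc\le-G+C\ell^{(1-\sigma)/4}\,\cD^{1/2}\big(G+M^2\ell^{\sigma+1-d_*}\big)^{1/2}.
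$$
\end{lemma}

\begin{proof}
Let
$$
Y(x)=-\fint(\omega,1)\int_0^\infty n\big(x-s(\omega,1)\big)\,ds .
$$
A ray issued from $\Omega$ in the direction $(\omega,1)$ stays in $\Omega$. So $Y$ vanishes outside $\Omega$, and $\nabla\cdot Y=-n$ in $\R^d$. Also, $Y$ is the convolution of $n$ with a kernel bounded by $C|x|^{1-d}$. Hence $Y\in L^2$ and $\nabla c-Y$ is solenoidal. Since $\int anY^z=-G$, by \eqref{replace} it remains to estimate $\|Y\|_a$.

Let $\ell_j=2^{-j}\ell$ and $r_j=\ell_j^{1/2}$. Split $n$ according to the height intervals $E_0=[\ell,\infty)$ and $E_j=[\ell_j,2\ell_j)$, $j\ge1$. Let $M_j$ be the mass of the $j$-th piece. Split its contribution to $Y$ into $Y_j'$, coming from $s<r_j$, and $Y_j''$, coming from $s>r_j$. By the definition of $G_\omega$,
\begin{equation}\label{piece}
\ell_j^\sigma\int\Big(\int_{E_j}n_\omega\,dz\Big)^2dy\le2G_\omega .
\end{equation}

On the support of $Y_j'$ we have $a\le Cr_j^\sigma$. On each line we use $\|1_{(0,r)}*g\|_{L^2}^2\le r\|g\|_{L^1}^2$. With \eqref{piece} this gives
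$$
\|Y_j'\|_a^2\le Cr_j^{1+\sigma}\ell_j^{-\sigma}G=C\ell_j^{(1-\sigma)/2}G .
$$
At distance $r>r_j$ from a point of the $j$-th piece we have $a\le Cr^\sigma$. By Minkowski's inequality and $\sigma<d-2$,
$$
\|Y_j''\|_a^2\le CM_j^2\,r_j^{\sigma+2-d}\le C\ell_j^{(1-\sigma)/2}\,M_j^2\,\ell_j^{\sigma+1-d_*}.
$$
The last step uses $d_*\ge(d+1)/2$. For $j\ge1$, the Cauchy--Schwarz inequality, \eqref{area} and \eqref{piece} give $M_j^2\ell_j^{\sigma+1-d_*}\le CG$. For $j=0$ we use $M_0\le M$. Summing the norms over $j$ completes the proof.
\end{proof}

\subsection{The diffusion term}

In this subsection, the only property of $v$ that we use is that $v+ne_z$ is a gradient. Define the column masses
$$
m(y)=\int_{b(y)}^\infty n\,dz,\qquad m_\eps(y)=\int_{b(y)}^{b(y)+\eps\lambda(b(y))}n\,dz,\qquad \cQ=\int a(b)\,m^2\,dy .
$$
The next lemma is the key estimate. It says that the columns cannot have their mass in a thin film on the floor unless $\cD$ is large.

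\begin{lemma}\label{film}
For $0<\kappa<1$, the function $q=m^2+\sup_{0<\eps\le1}\eps^{-\kappa}m_\eps^2$ satisfies
$$
\int a(b)\,q\,dy\le C_\kappa(\cQ+\cD).
$$
\end{lemma}

\begin{proof}
Let $X(\eps)=\int a(b)m_\eps^2\,dy$. We claim that for $k\ge4$ and $4k\eps\le1$,
\begin{equation}\label{rec}
X(\eps)\le\frac Ck\,X(4k\eps)+Ck\eps\,\cD ,
\end{equation}
with $C$ independent of $k$.

Work in a vertical half-plane $\{y=re,\ r>0\}$, $|e|=1$. The inverse $R(\zeta)$ of $r\mapsto b(re)$ is concave. Since $\beta\le2$, \eqref{floor} gives
\begin{equation}\label{slope}
R'(\zeta)\le R(\zeta)/\zeta\le C\lambda(\zeta)^{-1/2}.
\end{equation}
Fix $\zeta>0$, write $\lambda=\lambda(\zeta)$ and $\delta=\eps\lambda$, and put
$$
E=[R(\zeta),R(\zeta+\delta)],\qquad E'=[R(\zeta-k\delta),R(\zeta)].
$$
Note that $k\delta\le\zeta/4$. By concavity and \eqref{slope}, $k|E|\le|E'|\le Ck\delta\lambda^{-1/2}$.

For $r\in E$, $r'\in E'$ and $z'\in[\zeta+3\delta,\zeta+4\delta]$, the rectangle $[r',r]\times[b(re),z']$ lies in $\overline\Omega$. The circulation of $v+ne_z=-\nabla P$ around it vanishes. This holds for almost all such rectangles, by approximating $P$ in $H^1_{loc}(\overline\Omega)$. Since $n\ge0$,
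$$
m_\eps(re)\le\int_\zeta^{\zeta+4\delta}n(r'e,z)\,dz+\oint|v| .
$$
Square this, average in $r'$ and $z'$, and integrate over $r\in E$. Let $B$ be the part of $(E'\cup E)\times[\zeta,\zeta+4\delta]$ above the floor.

The vertical sides contribute at most $C\delta\iint_B|v|^2$. Each horizontal side contributes at most $C|E'|\lambda^{-1/2}\iint_B|v|^2$. For the top side this uses $|E|/\delta\le C\lambda^{-1/2}$. For the bottom side it uses the substitution $z=b(re)$ and \eqref{slope}. As $\delta+|E'|\lambda^{-1/2}\le Ck\eps$, we obtain
\begin{equation}\label{block}
\int_Em_\eps^2\,dr\le\frac Ck\int_{E'}\Big(\int_\zeta^{\zeta+4\delta}n\,dz\Big)^2dr'+Ck\eps\iint_B|v|^2\,dr\,dz .
\end{equation}

The weights $r^{d-2}$ and $a$ vary by bounded factors on the sets involved, so they can be inserted in \eqref{block}. Now sum over $\zeta=\zeta_i$, where $\zeta_{i+1}=\zeta_i+\delta_i$ and $\delta_i=\eps\lambda(\zeta_i)$, $i\in\mathbb Z$. The intervals $[\zeta_i,\zeta_i+4\delta_i]$ have bounded overlap. If $r'\in E_i'$, the $i$-th interval lies within height $4k\eps\lambda(b(r'e))$ of the floor. Since $n\ge0$,
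$$
\sum_{i:\,r'\in E_i'}\Big(\int_{\zeta_i}^{\zeta_i+4\delta_i}n(r'e,z)\,dz\Big)^2\le C\,m_{4k\eps}(r'e)^2 .
$$
Integration in $e$ proves \eqref{rec}.

Fix $\kappa'\in(\kappa,1)$, and then $k$ so large that $Ck^{-1}(4k)^{\kappa'}\le1/2$. By \eqref{rec},
$$
\eps^{-\kappa'}X(\eps)\le\tfrac12(4k\eps)^{-\kappa'}X(4k\eps)+C\cD .
$$
Iterating and using $X\le\cQ$, we get $X(\eps)\le C\eps^{\kappa'}(\cQ+\cD)$ for all $\eps\le1$. The lemma follows by summing $\eps^{-\kappa}X(\eps)$ over dyadic $\eps$.
\end{proof}

From now on $\kappa=1-\theta/2$. The following lemma treats a single column.

\begin{lemma}\label{oneD}
Let $u\ge0$ be continuous on $[0,\infty)$, with integral $\tilde m$. Suppose that for all $s,s'\ge0$,
\begin{itemize}
\item[(i)] if $u(s')\le u(s)/2$, then $\min\{u(s),u(s)^\theta\}\le\tilde H|s-s'|^{\alpha-1}$;
\item[(ii)] $\big(\int_0^su\big)^2\le\tilde q\,\min\{s,1\}^\kappa$.
\end{itemize}
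Put $\tilde T=u(0)$ if $\alpha=2$, and $\tilde T=\int_0^\infty s^{1-\alpha}u\,ds$ if $\alpha<2$. Then for every $\delta>0$,
$$
\tilde T+\int u^{1+\theta}\le\delta(\tilde H+\tilde q)+C_\delta\,\tilde m .
$$
\end{lemma}

\begin{proof}
Let $E=\tilde H+\tilde q$, so that $\tilde m\le E^{1/2}$. By (i), $u\ge u(s)/2$ on $[s,s+w]$, where $w^{\alpha-1}=\min\{u(s),u(s)^\theta\}/\tilde H$. Hence $L=\sup u$ satisfies
\begin{equation}\label{sup}
L^{\alpha-1}\min\{L,L^\theta\}\le2\tilde H\tilde m^{\alpha-1}.
\end{equation}

\textbf{Case 1: $E\ge E_0$}, where $E_0\ge1$ is chosen below. By \eqref{sup},
$$
\int u^{1+\theta}\le L^\theta\tilde m\le CE^{\frac12+\frac{\theta(\alpha+1)}{2(\alpha-1+\theta)}} .
$$
The exponent is less than $1$ because $\alpha\theta<\alpha-1$.

Define $s_0\le1$ by $s_0^{\alpha-1}=E^{\theta/2-1}$. By (ii), $\int_0^su\le E^{1/2}s^{\kappa(\alpha-1)/2}$ for all $s$. If $s\le s_0$ and $u(s)\ge E^{1/2}$, then $w\ge s_0$, and so $s_0u(s)/2\le\int_0^{2s_0}u$. Therefore
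$$
\sup_{[0,s_0]}u\le4E^{1/2}s_0^{\kappa(\alpha-1)/2-1}.
$$
We use this on $[0,s_0]$ and, if $\alpha<2$, integrate by parts on $[s_0,\infty)$. This gives
$$
\tilde T\le CE^{1/2}s_0^{-(\alpha-1)(1-\kappa/2)}=CE^{1-\theta^2/8}.
$$
Thus $\tilde T+\int u^{1+\theta}\le\delta E$ if $E_0=E_0(\delta)$ is large.

\textbf{Case 2: $E\le E_0$.} Now \eqref{sup} gives $L\le C_\delta$, and then $L^\alpha\le C_\delta\tilde H\tilde m^{\alpha-1}$. Hence $\int u^{1+\theta}\le C_\delta\tilde m$ and
$$
\tilde T\le CL^{\alpha-1}\tilde m^{2-\alpha}\le C_\delta\tilde H^{1-1/\alpha}\tilde m^{1/\alpha}.
$$
Young's inequality completes the proof.
\end{proof}

\begin{lemma}\label{diff}
For every $\delta>0$,
$$
\cT+\int n^{1+\theta}\le\delta(\cQ+\cD+\cI)+C_\delta\,\ell^{\sigma+1-\alpha}\big(M+\ell^{d_*-\alpha}\big).
$$
\end{lemma}

\begin{proof}
Let $g=f(n)$ and
$$
H(y)=\sup_{z\ne z'}\frac{|g(y,z)-g(y,z')|^2}{|z-z'|^{\alpha-1}} .
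$$
We first show that $\int H\,dy\le C\cI$. For $\alpha=2$ this is the Cauchy--Schwarz inequality. For $\alpha<2$, the embedding $\dot H^{\alpha/2}\subset\dot C^{(\alpha-1)/2}$ on a half-line gives
$$
\int H\,dy\le C\int_\Omega\int_0^\infty|g(x+se_z)-g(x)|^2s^{-1-\alpha}\,ds\,dx .
$$
Compare both values with $g(x')$, and average over $x'\in B(x+se_z/2,s/C)\subset\Omega$. This bounds the right side by $C\cI$.

Fix $y$, write $\lambda=\lambda(b(y))$, and let $u(s)=\lambda^\alpha n(y,b(y)+\lambda s)$. We have
$$
\big(f(r)-f(r/2)\big)^2\ge\tfrac14r(\lambda^{-\alpha}+r)^{\theta-1}.
$$
By \eqref{par}, Lemma \ref{oneD} therefore applies with
$$
\tilde H=8\lambda^{2\alpha-2-\sigma}H,\qquad \tilde q=\lambda^{2\alpha-2}q,\qquad \tilde m=\lambda^{\alpha-1}m .
$$
On this column, $a\le\lambda^\sigma(1+s)^\sigma$ and $a'\le\lambda^{\sigma-1}$. As $\sigma<\alpha-1$, the column contributes at most $C\lambda^{\sigma+2-2\alpha}\big(\tilde T+\tilde m+\int u^{1+\theta}\big)$ to $\cT+\int n^{1+\theta}$. Integrating in $y$ and using Lemma \ref{film}, we get
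$$
\cT+\int n^{1+\theta}\le C\delta(\cQ+\cD+\cI)+C_\delta\int\lambda(b)^{\sigma+1-\alpha}m\,dy .
$$
The last integral is at most
$$
\ell^{\sigma+1-\alpha}M+\cQ^{1/2}\Big(\int_{b<\ell}b^{\sigma+2-2\alpha}dy\Big)^{1/2}.
$$
By \eqref{area} and the lower bound on $\sigma$ in \eqref{par}, the integral in brackets is at most $C\ell^{\sigma+1+d_*-2\alpha}$. Apply Young's inequality and rename $\delta$.
\end{proof}

\subsection{Conclusion}\label{concl}

Let $\cL(t)=\int\big(\phi\,n(t)-F(n(t))\big)$.

\begin{proposition}\label{main}
We have
\begin{equation}\label{lower}
\cL\ge\frac12\int\phi n-C\ell^{\sigma+1+d_*-\alpha}.
\end{equation}
For every $A_0>0$ there are $\ell_0$ and $C$ such that, for $\ell\le\ell_0$, $A\ge A_0$ and $t<T_*$,
\begin{equation}\label{upper}
\cL(t)\le\int\phi n_0+\int_0^t\Big(\mathcal R-\frac12G\Big),
\end{equation}
where
$$
\mathcal R=C\ell^{(1-\sigma)/2}M^2\ell^{\sigma+1-d_*}+C\ell^{\sigma+1-\alpha}\big(M+\ell^{d_*-\alpha}\big).
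$$
\end{proposition}

\begin{proof}
For $z\le16\ell$ we have $\phi\ge z^{1+\sigma}/C$. Since $F\le Cs^\theta$, Young's inequality gives $F(s)-\phi s/2\le Cz^{-\alpha\theta}$. For $z\ge16\ell$, let $s_1=\ell^{-\alpha}e^{-z/(8\ell)}$. Then
$$
F'(s_1)\le\ell^{1+\sigma}\Big(\frac z{8\ell}+2\Big)\le\frac\phi2 .
$$
By concavity, $F(s)-\phi s/2\le F(s_1)\le C\ell^{-\alpha\theta}e^{-\theta z/(8\ell)}$. Integrating with \eqref{area} gives the bound $C\ell^{d_*-\alpha\theta}$, which is \eqref{lower}. In particular $\int F(n)<\infty$.

Next apply \eqref{cas} to $\Phi=-F$. This is justified by cutting off the integral defining $F$ near $r=0$ and using monotone convergence. Since $(s-s')(F'(s')-F'(s))\ge(f(s)-f(s'))^2$, we get
$$
-\int F(n(t))\le\int_0^t\Big(-C^{-1}\cI+C\int n^{1+\theta}\Big).
$$
Adding \eqref{mom} and using \eqref{mono}, we find
\begin{equation}\label{sum}
\cL(t)\le\int\phi n_0+\int_0^t\Big(-A\cD-C^{-1}\cI+\int an\,\partial_zc+\cT+C\int n^{1+\theta}\Big).
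\end{equation}

We apply Lemma \ref{diff} to $n_\omega$ in $\Sigma_\omega^{-1}\Omega$, with the field
$$
-\nabla(P\circ\Sigma_\omega)-n_\omega e_z=(v^y,\,v^z+\omega\cdot v^y)\circ\Sigma_\omega .
$$
By \eqref{shear}, the constants are uniform in $\omega$, and $\cT,\cD,\cI$ change by bounded factors. The quantity $\cQ$ becomes
\begin{equation}\label{QG}
\cQ_\omega=\int a(b_\omega)\Big(\int n_\omega\,dz\Big)^2dy\le2G_\omega .
\end{equation}
Averaging in $\omega$ shows that Lemma \ref{diff} holds with $G$ in place of $\cQ$. Also, by Lemma \ref{chem},
$$
\int an\,\partial_zc\le-G+\frac{A_0}2\cD+\frac C{A_0}\ell^{(1-\sigma)/2}\big(G+M^2\ell^{\sigma+1-d_*}\big).
$$
Insert both estimates in \eqref{sum}, and take $\delta$ and $\ell_0$ small depending on $A_0$.
\end{proof}

\section{The blow-up of the solution}\label{s4}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\ell=z_0$. Then $\int\phi n_0\le M\ell^{1+\sigma}$, $\ell\le\eps_0$ and $\ell^{d_*-\alpha}\le\eps_0^{d_*-\alpha}M$. Define the continuous function
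$$
\Psi(t)=M\ell^{1+\sigma}+\int_0^t\Big(\mathcal R-\frac12G\Big).
$$
For small $\eps_0$, Proposition \ref{main} gives
\begin{equation}\label{sand}
\frac12\int\phi\,n(t)-\frac12M\ell^{1+\sigma}\le\cL(t)\le\Psi(t),\qquad t<T_* .
\end{equation}

Suppose that $\Psi(t)\le2M\ell^{1+\sigma}$. Then $\int\phi n\le5M\ell^{1+\sigma}$. Since $\phi\ge10\ell^{1+\sigma}$ for $z\ge11\ell$, at least half of the mass lies below height $11\ell$. By the Cauchy--Schwarz inequality, \eqref{QG}, \eqref{area} and $\sigma<d_*-1$,
$$
\frac{M^2}4\le\cQ_\omega\int_{b_\omega<11\ell}\frac{dy}{a(b_\omega)}\le CG_\omega\,\ell^{d_*-1-\sigma}.
$$
Hence $G\ge c_1M^2\ell^{\sigma+1-d_*}$ for some $c_1>0$. On the other hand,
$$
\mathcal R\le C\big(\eps_0^{(1-\sigma)/2}+\eps_0^{d_*-\alpha}\big)M^2\ell^{\sigma+1-d_*}.
$$
For small $\eps_0$ it follows that $\Psi'\le-\frac{c_1}4M^2\ell^{\sigma+1-d_*}$ at almost every time when $\Psi\le2M\ell^{1+\sigma}$. By continuity this holds on all of $[0,T_*)$.

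But $\Psi\ge-\frac12M\ell^{1+\sigma}$ by \eqref{sand}. Therefore $T_*\le6\ell^{d_*}/(c_1M)$, and Lemma \ref{local} gives $\|n(t)\|_{L^\infty}\ge1/(T_*-t)$.
\end{proof}

\section{The global existence and the critical mass in 3-D}\label{s5}

We now work under the hypotheses of Theorem \ref{T2}. Let $V(z)=\int_0^zS$, and define $J$ by $J(V(z))=S(z)^2$. By the Brunn--Minkowski inequality, $\sqrt S$ is concave. So $J$ is increasing and locally Lipschitz on $(0,\infty)$. From the definition of $M_*$ and the bounds $V\le zS$ and $S\ge z^2/C$, we get
\begin{equation}\label{iso}
\lim_{V\to0}J(V)/V=M_*/2,\qquad J(V)\ge C^{-1}(V+V^{4/3}).
\end{equation}

\begin{lemma}\label{limit}
Let $A_j\to\infty$, and let $n_j$ be solutions with the same datum $n_0$ that are uniformly bounded on $\Omega\times[0,T]$. Then a subsequence converges, strongly in $L^2(0,T;L^1\cap L^2)$ and weakly in $L^2(0,T;H^1)$, to a function $\bar n(z,t)$. Moreover $\int_0^T\int_{z>R}|\nabla n_j|\le CR^{-1/2}$.
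\end{lemma}

\begin{proof}
Add \eqref{mom} with $a=1$ to \eqref{cas} with $\Phi=s\log(s+\eps)$, and let $\eps\to0$. We have
$$
\int nv^z=-\|v\|_{L^2}^2,\qquad \cT\le\int|\nabla n|\le M^{1/2}\Big(\int\frac{|\nabla n|^2}n\Big)^{1/2},\qquad \int n\log n\ge-\frac12\int zn-C .
$$
It follows that
$$
\sup_{t\le T}\int zn_j+\int_0^T\Big(A_j\|v_j\|_{L^2}^2+\int\frac{|\nabla n_j|^2}{n_j}\Big)\le C .
$$
This gives the $H^1$ bound, tightness, the tail estimate, and $v_j\to0$ in $L^2_{t,x}$.

For $\psi\in C_c^\infty(0,\infty)$, \eqref{id} with $a=\psi'$ gives $|\int\psi'n_jv_j^z|\le C\|v_j\|_{L^2}^2$. Hence $t\mapsto\int\psi(z)n_j$ is bounded in $BV(0,T)$, and so is precompact in $L^2(0,T)$.

If $\mathbb P(ge_z)=0$, then $g$ depends only on $z$. By Rellich's theorem and a contradiction argument, for any $R,\delta>0$ there are $C$ and finitely many $\psi_i\in C_c^\infty(0,\infty)$ such that
$$
\|g\|_{L^2(z<R)}\le\delta\|g\|_{H^1}+C\|\mathbb P(ge_z)\|_{L^2}+C\sum_i\Big|\int\psi_i(z)g\Big| .
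$$
Applied to $g=n_j-n_{j'}$, this gives strong convergence of a diagonal subsequence. The limit satisfies $\mathbb P(\bar ne_z)=0$.
\end{proof}

Put $\mu(z,t)=\int_0^z\bar nS$. The flux $A_jn_jv_j$ need not vanish in the limit, so we do not use an equation for $\bar n$. We use only \eqref{cas}, which does not see the flow.

\begin{lemma}\label{decay}
If $M<M_*$, then $\|\bar n(t)\|_{L^2}^2\le C_1/(1+t)$ for almost every $t<T$, where $C_1$ depends only on $b$ and $n_0$.
\end{lemma}

\begin{proof}
For $\rho>0$, let
$$
\Gamma(\rho,t)=\int(\bar n-\rho)_+,\qquad \nu=-\partial_\rho\Gamma=|\{\bar n>\rho\}|,\qquad k(V,t)=\sup_{|E|=V}\int_E\bar n .
$$
Then $k=\inf_\rho(\Gamma+\rho V)$ and $k(\nu)=\Gamma+\rho\nu$. By Lemma \ref{local}, for small $t$,
\begin{equation}\label{init}
k\le\min\{M,2\|n_0\|_{L^\infty}V\}.
\end{equation}

\textbf{Step 1: a comparison principle.} Passing to the limit in \eqref{cas} gives $\partial_t\Gamma\le-\mathfrak d+\rho k(\nu)$ in distributions. Here $\mathfrak d$ is the image of the measure $|\nabla\bar n|^2dx$ under $\bar n$. The set $\{\bar n>\rho\}$ is a union of horizontal layers of total volume $\nu$, so its top face has area at least $\sqrt{J(\nu)}$. For any continuous $\xi(\rho,t)\ge0$, the inequality $|\nabla\bar n|^2\ge2\xi|\nabla\bar n|-\xi^2$ and the coarea formula give
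\begin{equation}\label{gam}
\partial_t\Gamma\le\xi^2\partial_\rho^2\Gamma-2\xi\sqrt{J(\nu)}+\rho\,g(\Gamma+\rho\nu,\nu).
\end{equation}
Here $g(k,V)=k$. We may also take $g(k,V)=k^0(V)$, for any bounded, locally Lipschitz majorant $k^0$ of $k$.

Let $\bar k(V,t)$ be one of the barriers in Step 2. Each vanishes at $V=0$, exceeds $M$ for large $V$, and has $\bar k_{VV}<0$, with $\bar k_V$ decreasing from $\infty$ to $0$. Suppose that $\bar k$ dominates the right side of \eqref{init} for small $t$, and that
\begin{equation}\label{super}
\bar k_t\ge J\bar k_{VV}+g(\bar k,V)\bar k_V\qquad\text{wherever}\qquad \bar k-V\bar k_V\le M .
\end{equation}
We claim that $k\le\bar k$.

Put $\bar\Gamma=\sup_V(\bar k-\rho V)$, $\bar\nu=-\partial_\rho\bar\Gamma>0$ and $\xi=\sqrt{J(\bar\nu)}/\partial_\rho^2\bar\Gamma$. The function $\xi$ is positive and locally Lipschitz. By \eqref{super}, $\bar\Gamma$ satisfies the reverse of \eqref{gam} wherever $\bar\Gamma\le M$. The difference $w=\Gamma-\bar\Gamma$ is negative where $\bar\Gamma>M$. It is also negative for $\rho$ outside a compact interval of $(0,\infty)$. On that interval $w$ is Lipschitz in $\rho$, and
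$$
w_t\le\xi^2w_{\rho\rho}+C(|w|+|w_\rho|)+C1_{\{\bar\Gamma>M\}} .
$$
Since $w\le0$ for small $t$, testing with $w_+$ and Gronwall's inequality give $w\le0$. This proves the claim.

\textbf{Step 2: two barriers.} Choose $k_0<M_*/2$ and $\gamma\in(0,1)$ with $M'=2\gamma k_0>M$. The function $\bar k=M'V^\gamma/(V^\gamma+\eta^\gamma)$ satisfies
$$
k_0V\bar k_{VV}+\bar k\bar k_V=-k_0(1-\gamma)\bar k_V\le0 .
$$
The region in \eqref{super} has the form $V\le C\eta$. For small $\eta$, \eqref{iso} gives $J\ge k_0V$ there, and $\bar k$ dominates the right side of \eqref{init}. Step 1 with $g=k$ gives $k\le k^0:=\min\{M,CV^\gamma\}$.

By \eqref{iso}, $\int_0^\infty k^0/J\,dV<\infty$. Define $\Theta$ by $J\Theta''+k^0\Theta'=0$, $\Theta(0)=0$, $\Theta'(0)=1$. Then $\Theta$ is concave and $C^{-1}\le\Theta'\le1$. Now take
$$
\bar k=\Big(\frac{\Theta(V)}{\eta_1(1+t)}\Big)^{1/2}.
$$
It satisfies
$$
J\bar k_{VV}+k^0\bar k_V=-\frac{J\Theta'^2}{4\Theta^2}\,\bar k\le-\frac{\bar k}{C\Theta},\qquad \bar k_t=-\frac{\bar k}{2(1+t)},\qquad \bar k-V\bar k_V\ge\frac{\bar k}2 .
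$$
In the region in \eqref{super} we thus have $\Theta\le4M^2\eta_1(1+t)$. For small $\eta_1$, Step 1 applies with $g=k^0$. With \eqref{iso} we conclude that
$$
\mu\le C(1+t)^{-1/2}S,\qquad \int_0^\infty\frac{\mu^2}S\,dz\le M\int_0^\infty\frac{k^0}J\,dV\le C .
$$
These constants depend only on $b$ and $n_0$.

\textbf{Step 3: the $L^2$ estimate.} Let $\bar e=\|\bar n\|_{L^2}^2$. Integration by parts and Step 2 give
$$
\bar e=-\int\mu\,\bar n_z\,dz\le C\|\nabla\bar n\|_{L^2},\qquad \int_\Omega\bar n^3=-2\int\mu\,\bar n\bar n_z\,dz\le C\Big(\frac{\bar e}{1+t}\Big)^{1/2}\|\nabla\bar n\|_{L^2}.
$$
The limit of \eqref{cas} with $\Phi=s^2$ then gives $\bar e'\le-C^{-1}\bar e^2+C\bar e/(1+t)$. Since $\bar e\le2M\|n_0\|_{L^\infty}$ for small $t$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) Let $e=\|n\|_{L^2}^2$. We record two consequences of \eqref{cas}, both independent of $A$.

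First, the standard Moser iteration with $\Phi=s^p$ and $\int n^{p+1}\le e^{1/2}\|n^{p/2}\|_{L^4}^2$ bounds $\sup\|n\|_{L^\infty}$ in terms of $n_0$ and $\sup e$.

Second, Sobolev's inequality gives
$$
e'\le-2\|\nabla n\|_{L^2}^2+\int n^3\le-\big(2-C(Me)^{1/3}\big)\|\nabla n\|_{L^2}^2 .
$$
So there is $\eps_1>0$ such that, once $Me\le\eps_1$, Nash's inequality gives $e'\le-C^{-1}M^{-4/3}e^{5/3}$ from then on. The solution is then global, and $e$ decays like $t^{-3/2}$.

We may assume $C_1\ge2M\|n_0\|_{L^\infty}$. Fix $T_2$ with $MC_1/(1+T_2/2)<\eps_1$. It suffices to show that, for large $A$, we have $e\le C_1+1$ on $[0,T_2]$ and $Me\le\eps_1$ at some time in $[0,T_2]$.

Let $A_j\to\infty$, and let $\tau_j$ be the first time at which $e_j=C_1+1$, with $\tau_j=\infty$ if there is none. Up to that time the solution exists, and $n_j\le B$ and $e_j'\le B^2M$ for some $B$ independent of $j$. Suppose that $\tau_j\to\tau\le T_2$ along a subsequence. Then $\tau>0$ by Lemma \ref{local}. By Lemmas \ref{limit} and \ref{decay}, along a further subsequence $\lim e_j(t)\le C_1$ for some $t<\tau$ with $B^2M(\tau-t)<1$. This contradicts $e_j(\tau_j)=C_1+1$.

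Hence $\tau_j>T_2$ for large $j$. The same lemmas on $[0,T_2]$ give $Me_j(t)\le\eps_1$ for some $t\in(T_2/2,T_2)$, along a subsequence. As the sequence $A_j$ was arbitrary, (1) follows.

(2) Choose $\delta\in(0,1)$ with
$$
(2+\delta)M-(2-\delta)(1-\delta)^2M^2/M_*\le-\delta .
$$
Since $\sqrt S$ is concave and $S\sim M_*z/4$, we have $zS'/S\le2$ everywhere and $zS'/S\to1$ as $z\to0$. Choose $\ell$ such that $zS'/S\le1+\delta$ and $z/S\ge2(2-\delta)/M_*$ on $(0,\ell)$. Put $a=\min\{z,\ell\}$, $\phi=\int_0^za$, $z_1=\delta\ell/2$ and $T_1=2M\ell^2$.

If the claim fails, Lemma \ref{limit} gives a limit $\bar n$ on $[0,M\ell^2]$. In \eqref{mom}, the buoyancy term is non-positive by \eqref{mono}, and $\cT=-\int a\,\partial_zn_j$. We pass to the limit. The integral of $\partial_z\bar c$ over the section at height $z$ equals $-\mu$, where $-\Delta\bar c=\bar n$. So for almost every $t$,
$$
\int\phi\,\bar n(t)\le\int\phi n_0+\int_0^t\!\!\int\bar n\Big(a'+\frac{aS'}S-\frac{a\mu}S\Big)\le\ell Mz_0+\int_0^t\Big((2+\delta)M-\frac{2-\delta}{M_*}\mu(\ell,s)^2\Big)ds .
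$$
The right side starts below $\delta M\ell^2/2$. While it stays below this value, $\mu(\ell,t)\ge(1-\delta)M$, and so it decreases at rate at least $\delta$. It is therefore negative for $t>M\ell^2/2$, which is impossible.
\end{proof}

\end{document}
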